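\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\JJ}{\mathfrak{J}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\lf}{\mathfrak{l}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\SL}{SL}

\title[On solvability of Yau algebras]{On solvability of the Yau algebra of an isolated complete intersection singularity}
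\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Yau, the derivations of the Tjurina algebra of an isolated hypersurface singularity form a solvable Lie algebra. We prove the same for every isolated complete intersection singularity of codimension at least three. In codimension two we prove it when the equations have no quadratic terms, and for the higher Tjurina algebras without any restriction. Among curves and fat points we find exactly two exceptions, both with Levi factor $\mathfrak{sl}_2$. Codimension two with quadratic terms is only partly settled in dimension at least two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An isolated hypersurface singularity can be recovered from a finite-dimensional algebra: Mather and Yau \cite{MY} showed that it is determined by its dimension and its Tjurina algebra. The derivations of this algebra form a finite-dimensional Lie algebra, now called the Yau algebra of the singularity. Its basic structural property is that it is always solvable \cite{Yau}. Shorter proofs were later given by Schulze \cite{Sch}, using a theorem of Kempf \cite{Kem}, and by Perepechko \cite{Per}.

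The definitions make sense in any codimension. Let $X$ be an isolated complete intersection singularity, defined by an ideal $\ff=(f_1,\ldots,f_r)$ contained in the square of the maximal ideal $\mm$ of $\OO=\CC[[x_1,\ldots,x_n]]$. Let $\JJ$ be generated by the $r\times r$ minors of the Jacobian matrix, and put
\[
A_k(X)=\OO/(\ff+\mm^k\JJ),\qquad k\geq 0 .
\]
We call $A_0(X)$ the \emph{Tjurina algebra} of $X$; it is the ring of the singular subscheme. For hypersurfaces, the Lie algebras $\Der(A_k(X))$ are the higher Yau algebras of Hussain, Yau and Zuo \cite{HYZ}. The proofs in \cite{Sch,Per} rest on the fact that the Tjurina algebra of a hypersurface has at most $n+1$ relations. In general the presentation above has $r+\binom nr$ relations for $k=0$, so these proofs leave the following question open.

\begin{ques}\label{q:main}
Is the Lie algebra $\Der(A_0(X))$ solvable for every isolated complete intersection singularity $X$? What about $\Der(A_k(X))$ for $k\geq1$?
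\end{ques}

\subsection{A general reduction}
A derivation of $A=A_k(X)$ has a linear part, namely its action on $\mm/\mm^2$. This gives an exact sequence of Lie algebras
\[
0\longrightarrow \mathfrak n\longrightarrow \Der(A)\xrightarrow{\ \lin\ }\mathfrak{gl}(\mm/\mm^2)
\]
with $\mathfrak n$ nilpotent, so solvability depends only on the image of $\lin$. This image contains the Lie algebra $\lf(X)$ of linear parts of the vector fields tangent to $X$, and we compare the two. Number the equations so that their orders satisfy $d_1\leq\cdots\leq d_r$, and set
\[
\nu=\sum_{i=1}^{r-1}(d_i-1).
\]
We show that the image of $\lin$ equals $\lf(X)$ whenever $k+\nu\geq2$. Since $\nu\geq r-1$, this is automatic in codimension at least three.

\subsection{The main results}
Our first result answers Question~\ref{q:main} outside the range $k+\nu\leq1$.

\begin{thm}[see Theorem~\ref{thm:main} and Corollary~\ref{cor:cases}]\label{thm:intro1}
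Let $X$ be an isolated complete intersection singularity of codimension $r\geq2$. Then $\Der(A_k(X))$ is solvable in each of the following cases:
\begin{enumerate}
\item $r\geq3$ and $k\geq0$;
\item $r=2$ and $k\geq1$;
\item $r=2$, $k=0$ and $f_1,f_2\in\mm^3$.
\end{enumerate}
If moreover $\dim X\geq1$, then $\Der(A_k(X))$ is an extension of a metabelian Lie algebra by a nilpotent ideal.
\end{thm}

The hypothesis in the third case cannot be dropped. We determine all exceptions in dimension at most one.

\begin{thm}[see Theorem~\ref{thm:low} and Corollary~\ref{cor:low}]\label{thm:intro2}
Let $X$ be an isolated complete intersection singularity of dimension $0$ or $1$. Then $\Der(A_0(X))$ is solvable unless $X$ is
\begin{enumerate}
\item the fat point $\CC[[x,y]]/(x^2,y^2)$, or
\item a space curve whose two equations have as quadratic parts two conics meeting in four distinct points.
\end{enumerate}
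In both cases the Levi factor of $\Der(A_0(X))$ is $\mathfrak{sl}_2$.
\end{thm}

We do not settle Question~\ref{q:main} in full. The remaining cases are listed in \S\ref{sec:question}.

\subsection{Proof of Theorems~\ref{thm:intro1} and~\ref{thm:intro2}}
Theorem~\ref{thm:intro1} has two ingredients. A derivation of $A_k(X)$ moves the equations of $X$ by multiples of minors, and Cramer's rule supplies a vector field which undoes this motion. Its coefficients are cofactors, so in higher codimension it has no linear part. The second ingredient is a formula for the bracket of two vector fields tangent to $X$ (Proposition~\ref{prop:bracket}). Modulo Hamiltonian fields, the bracket is a linear combination of the two fields, just as it is on a smooth curve.

For Theorem~\ref{thm:intro2} we use that a non-solvable derivation algebra makes $\SL_2$ act on the defining ideal. Each generator of that ideal then comes with an entire irreducible representation, while the number of generators is at most five. Only a few ideals survive, and a weight count decides which of them arise from singularities.

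\subsection{Relation to other work}
The reduction to linear parts and the use of $\SL_2$-stable relations are central to \cite{Sch,Per}. For the first Hochschild cohomology of associative algebras they are used in \cite{ER}. The use of Cramer's rule is classical in the theory of finite determinacy; for its relation to singular subspaces see \cite{GH}. Vector fields on isolated complete intersection singularities were studied by Scheja and Wiebe \cite{SW}, and we do not claim the solvability of $\lf(X)$ as new. We give a direct proof, based on the depth estimate for differential forms in \cite{Gre}. The assertions about hypersurfaces in Theorem~\ref{thm:main} are included only because they cost nothing extra. As far as we know, Theorems~\ref{thm:intro1} and~\ref{thm:intro2} are new.

\subsection{Conventions}
We work over $\CC$ and keep the notation above. Thus $f_1,\ldots,f_r\in\mm^2$ is a regular sequence with $r\geq1$, and $\ff+\JJ$ is $\mm$-primary. We put $R=\OO/\ff$, $d=n-r=\dim X$ and $V=\mm/\mm^2$. A \emph{vector field} is an element of $\Theta=\bigoplus_i\OO\,\partial_i$. The irreducible $\SL_2$-module of dimension $a+1$ is denoted by $L(a)$.

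\section{Linear parts of derivations}\label{sec:linear}

For an ideal $I\subseteq\mm^2$ let
\[
\gf(I)=\{\delta\in\mm\Theta\mid\delta(I)\subseteq I\}.
\]
The action on $V$ is a homomorphism of Lie algebras $\lin\colon\gf(I)\to\mathfrak{gl}(V)$, and it vanishes on $\gf(I)\cap\mm^2\Theta$. We put $\lf(X)=\lin(\gf(\ff))$.

\begin{lem}\label{lem:linear}
Let $I\subseteq\mm^2$ be $\mm$-primary and $A=\OO/I$. Then $\Der(A)=\gf(I)/I\Theta$, and the kernel of $\lin\colon\Der(A)\to\mathfrak{gl}(V)$ is nilpotent. In particular, $\Der(A)$ and $\lin(\gf(I))$ have isomorphic Levi factors.
\end{lem}

\begin{proof}
In characteristic zero, a derivation $\bar\delta$ of $A$ preserves the radical $\mm_A$ \cite[Theorem~4.2]{Hoc}. If $a_i\in\mm$ lifts $\bar\delta(x_i)$, then $\sum a_i\partial_i$ lies in $\gf(I)$ and induces $\bar\delta$. This gives the first claim. A derivation without linear part maps $\mm_A^j$ into $\mm_A^{j+1}$ for all $j$, which gives the second.
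\end{proof}

The next statement is the comparison announced in the introduction.

\begin{prop}\label{prop:compare}
Assume $k+\nu\geq2$, and let $I$ be an $\mm$-primary ideal with $\ff\subseteq I\subseteq\ff+\mm^k\JJ$. Then $I\subseteq\mm^2$ and $\lin(\gf(I))\subseteq\lf(X)$. Equality holds if $I=\ff+\mm^k\JJ$.
\end{prop}

\begin{proof}
We have $\JJ\subseteq\mm^{\nu+1}$, so $I\subseteq\mm^2$. Let $S$ be a set of $r$ variables, let $\Delta_S$ be the corresponding minor, and let $1\leq i\leq r$. Replace the $i$-th row of $\Delta_S$ by the symbols $\partial_s$, $s\in S$, and expand along this row. The resulting vector field $\xi_{S,i}$ satisfies
\[
\xi_{S,i}(f_i)=\Delta_S,\qquad \xi_{S,i}(f_j)=0\quad(j\neq i).
\]
Its coefficients are minors formed from the rows $j\neq i$. They have order at least $\sum_{j\neq i}(d_j-1)\geq\nu$.

Now let $\delta\in\gf(I)$. Since $\delta(f_i)\in I$, there are $c_{S,i}\in\mm^k$ with
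\[
\delta(f_i)\equiv\sum_Sc_{S,i}\Delta_S\pmod\ff .
\]
The field $\xi=\sum_{S,i}c_{S,i}\xi_{S,i}$ lies in $\mm^{k+\nu}\Theta\subseteq\mm^2\Theta$, and $\delta-\xi\in\gf(\ff)$. Hence $\lin(\delta)=\lin(\delta-\xi)\in\lf(X)$.

Conversely, let $\theta=\sum\theta_l\partial_l\in\gf(\ff)$, and write $\theta(f_j)=\sum_i\alpha_{ji}f_i$. Differentiating this equation shows that the Jacobian matrix $Df$ satisfies
\[
\theta(Df)\equiv\alpha\cdot Df-Df\cdot(\partial_j\theta_l)_{l,j}\pmod\ff .
\]
So $\theta(\JJ)\subseteq\ff+\JJ$. As $\theta$ also preserves $\mm^k$, it preserves $\ff+\mm^k\JJ$.
\end{proof}

\section{Vector fields on a complete intersection}\label{sec:fields}

In this section we assume $d\geq1$. Let $\Omega^p$ be the free $\OO$-module of $p$-forms, with $\Omega^p=0$ for $p<0$, and put
\[
v=dx_1\wedge\cdots\wedge dx_n,\qquad\Phi=df_1\wedge\cdots\wedge df_r .
\]
Contraction $a\mapsto\iota_av$ identifies $\Theta$ with $\Omega^{n-1}$. We call $\zeta\in\Theta$ \emph{Hamiltonian} if $\iota_\zeta v\in\Phi\wedge\Omega^{d-1}$. Such a field has its coefficients in $\JJ$. It annihilates each $f_j$, because $\zeta(f_j)v=df_j\wedge\iota_\zeta v$. So the linear parts of the Hamiltonian fields form a subspace $\hh\subseteq\lf(X)$.

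\begin{lem}\label{lem:division}
Suppose $\omega\in\Omega^{n-2}$ satisfies $df_j\wedge\omega\in\ff\,\Omega^{n-1}$ for all $j$. Then
\[
\omega\in\Phi\wedge\Omega^{d-2}+\ff\,\Omega^{n-2}.
\]
\end{lem}

\begin{proof}
Put $M=\Omega^1\otimes_\OO R$ and $p=d-2$, and consider the $R$-modules
\[
N=\{\omega\in\Lambda^{n-2}M\mid df_j\wedge\omega=0\text{ for all }j\},\qquad
E=\Lambda^pM\Big/\sum_jdf_j\wedge\Lambda^{p-1}M .
\]
We must show that $\Phi\wedge-\colon E\to N$ is surjective. At each non-maximal prime of $R$ the $df_j$ are part of a basis of $M$, and the map is an isomorphism. So its kernel and cokernel have finite length. The ring $R$ has depth $d\geq1$ and $N$ is contained in a free module, so $N$ has no non-zero submodule of finite length. If $d=1$, then $E=0$, and we obtain $N=0$.

Let $d\geq2$ and $W=R^r$. The map $W\to M$ given by the $df_j$ yields a Koszul complex of free modules
\[
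0\longrightarrow\Sym^pW\longrightarrow\Sym^{p-1}W\otimes M\longrightarrow\cdots\longrightarrow\Lambda^pM
\]
with cokernel $E$. Its higher homology vanishes wherever $W\to M$ is split injective, and so has finite length. The length $p$ of the complex is smaller than the depth of $R$. By the acyclicity lemma \cite[Lemme~I.1.8]{PS}, the complex is therefore a resolution of $E$, and $E$ has depth at least $d-p=2$.

It follows that $E\to N$ is injective and that its cokernel $Q$ satisfies $\Ext^1_R(Q,E)=0$. So $Q$ is a direct summand of $N$ of finite length, and $Q=0$.
\end{proof}

For $a\in\gf(\ff)$ write $a(f_j)=\sum_i\alpha_{ji}f_i$. Since $\ff/\ff^2$ is free over $R$, the matrix $\alpha$ is unique modulo $\ff$. We define
\[
\rho(a)=\dv(a)-\tr(\alpha)\in R .
\]

\begin{prop}\label{prop:bracket}
For $a,b\in\gf(\ff)$ there is a Hamiltonian field $\zeta$ such that
\begin{equation}\label{eq:bracket}
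[a,b]\equiv\rho(b)\,a-\rho(a)\,b+\zeta\pmod{\ff\Theta}.
\end{equation}
\end{prop}

\begin{proof}
Let $\alpha$ and $\beta$ be the matrices belonging to $a$ and $b$, and put $\omega=\iota_b\iota_av$. Applying $\iota_b$ to the identity $df_j\wedge\iota_av=a(f_j)v$ gives
\begin{equation}\label{eq:wedge}
df_j\wedge\omega=b(f_j)\,\iota_av-a(f_j)\,\iota_bv=\sum_if_i\,(\beta_{ji}\,\iota_av-\alpha_{ji}\,\iota_bv).
\end{equation}
By Lemma~\ref{lem:division} we can write $\omega=\Phi\wedge\eta+\sum_if_i\sigma_i$. Then $df_j\wedge\omega=\sum_if_i\,df_j\wedge\sigma_i$. Comparing this with \eqref{eq:wedge}, and using again that $\ff/\ff^2$ is free, we find
\[
df_j\wedge\sigma_i\equiv\beta_{ji}\,\iota_av-\alpha_{ji}\,\iota_bv\pmod{\ff\,\Omega^{n-1}}.
\]
Therefore
\[
d\omega\equiv(-1)^r\Phi\wedge d\eta+\sum_idf_i\wedge\sigma_i
\equiv(-1)^r\Phi\wedge d\eta+\tr(\beta)\,\iota_av-\tr(\alpha)\,\iota_bv .
\]
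On the other hand, Cartan's formulas give
\[
d\omega=L_b\iota_av-\iota_b\,d\iota_av=-\iota_{[a,b]}v+\dv(b)\,\iota_av-\dv(a)\,\iota_bv .
\]
Equating the two expressions proves \eqref{eq:bracket}, with $\iota_\zeta v=-(-1)^r\Phi\wedge d\eta$.
\end{proof}

\begin{cor}\label{cor:derived}
The second derived algebra of $\lf(X)$ is contained in $\hh$. If $X$ is not a hypersurface of multiplicity two, then $\lf(X)$ is metabelian.
\end{cor}

\begin{proof}
The constant term of $\rho(a)$ is the trace of $a$ on $V$ minus its trace on $\ff/\mm\ff$. It therefore vanishes on commutators. If $a$ and $b$ lie in $[\gf(\ff),\gf(\ff)]$, then $\rho(b)a-\rho(a)b$ has no linear part, and neither does any element of $\ff\Theta$. So $\lin([a,b])\in\hh$ by \eqref{eq:bracket}. Unless $r=1$ and $d_1=2$, we have $\JJ\subseteq\mm^2$ and hence $\hh=0$.
\end{proof}

\section{Derivations of Tjurina algebras}\label{sec:main}

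We now allow $d=0$ again. For fat points we use the following result.

\begin{thm}[Schulze \cite{Sch}]\label{thm:schulze}
Let $I\subseteq\mm^l$ be an $\mm$-primary ideal, where $l\geq2$. If $\dim I/\mm I<n+l-1$, then $\Der(\OO/I)$ is solvable.
\end{thm}

Our general result applies to all ideals lying between $\ff$ and $\ff+\mm^k\JJ$.

\begin{thm}\label{thm:main}
Assume $k+\nu\geq2$, and let $I$ be an $\mm$-primary ideal with $\ff\subseteq I\subseteq\ff+\mm^k\JJ$.
\begin{enumerate}
\item If $X$ is not a hypersurface of multiplicity two, then $\Der(\OO/I)$ is solvable. If moreover $d\geq1$, it is an extension of a metabelian Lie algebra by a nilpotent ideal.
\item Let $X$ be a hypersurface whose equation has a quadratic part of rank $s\geq1$. Then $\Der(A_k(X))$ is solvable for $s\leq2$, and has Levi factor $\mathfrak{so}_s$ for $s\geq3$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:linear} and Proposition~\ref{prop:compare}, it suffices to consider $\lf(X)$. If $d=0$, then $\dim\ff/\mm\ff=n$, so Theorem~\ref{thm:schulze} with $l=2$ shows that $\Der(R)$ is solvable. Hence so is $\lf(X)$. This proves both statements for $d=0$. For $d\geq1$, the first statement is Corollary~\ref{cor:derived}.

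For the second statement, choose coordinates $z_1,\ldots,z_s,y_1,\ldots,y_{n-s}$ in which the quadratic part of $f_1$ is $\sum z_i^2$. The Hamiltonian fields are generated by the fields $\partial_if_1\,\partial_j-\partial_jf_1\,\partial_i$. So $\hh$ is spanned by the $z_i\partial_{z_j}-z_j\partial_{z_i}$ and the $z_i\partial_{y_j}$. It is the semidirect product of $\mathfrak{so}_s$ and an abelian ideal. By Corollary~\ref{cor:derived}, every semisimple subalgebra of $\lf(X)$ lies in $\hh$. Thus $\lf(X)$ and $\hh$ have the same Levi factor.
\end{proof}

\begin{cor}\label{cor:cases}
Theorem~\ref{thm:intro1} holds.
\end{cor}

\begin{proof}
We have $\nu\geq r-1$, and $\nu\geq2$ if $r=2$ and $d_1\geq3$. So $k+\nu\geq2$ in each of the three cases.
\end{proof}

The comparison of linear parts also shows that the Tjurina algebra detects quasi-homogeneity. For hypersurfaces, criteria of this kind go back to Xu and Yau \cite{XY}.

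\begin{cor}\label{cor:qh}
Assume $k+\nu\geq2$, and let $w_1,\ldots,w_n$ be positive integers. Then $A_k(X)$ has a grading with generators of degrees $w_1,\ldots,w_n$ if and only if, in suitable coordinates, $\ff$ is generated by weighted homogeneous polynomials for these weights.
\end{cor}

\begin{proof}
If $\ff$ has such generators, then $\ff+\mm^k\JJ$ is weighted homogeneous as well. Conversely, the Euler derivation of a grading has a linear part with eigenvalues $w_i$. By Proposition~\ref{prop:compare}, some $\theta\in\gf(\ff)$ has the same linear part. The semisimple part of $\theta$ on $\OO/\mm^N$ is a derivation and a polynomial in $\theta$, so it preserves the image of $\ff$. As $N$ varies, these semisimple parts define a field $\theta_s\in\gf(\ff)$. Lifting an eigenbasis of $V$ to eigenvectors, we obtain coordinates in which $\theta_s=\sum w_ix_i\partial_i$. An ideal stable under this field is generated by weighted homogeneous polynomials.
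\end{proof}

\section{Singularities of codimension two}\label{sec:two}

In this section $r=2$, $I=\ff+\JJ$ and $A=A_0(X)$. Let $q_1,q_2$ be the quadratic parts of $f_1,f_2$, which may be zero. The image $I_2$ of $I$ in $\mm^2/\mm^3=\Sym^2V$ is spanned by $q_1$, $q_2$ and the minors of their Jacobian matrix.

\begin{defn}
We call $X$ \emph{transversal} if $dq_1$ and $dq_2$ are linearly independent at every common zero of $q_1$ and $q_2$ in $\PP^{n-1}$. Equivalently, the elements of $I_2$ have no common zero in $\PP^{n-1}$.
\end{defn}

\begin{thm}\label{thm:low}
Let $r=2$ and $n\leq3$. Then $\Der(A)$ is solvable if and only if $X$ is not transversal. In the transversal case its Levi factor is $\mathfrak{sl}_2$.
\end{thm}

\subsection{Structure of the proof}
The transversal case is computed for all $n$ in \S\ref{sec:trans}. In \S\ref{sec:action} we turn non-solvability into an action of $\SL_2$. The possible actions are then examined in \S\ref{sec:irr} and \S\ref{sec:red}.

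\subsection{The transversal case}\label{sec:trans}

\begin{prop}\label{prop:trans}
Assume that $X$ is transversal. Then $\dim I_2=\binom n2+2$. The Lie algebra $\Der(A)$ has Levi factor $\mathfrak{sl}_2$ if $n\leq3$, and is solvable if $n\geq4$.
\end{prop}

\begin{proof}
A pencil of quadrics with smooth base locus of codimension two can be diagonalised with distinct eigenvalues \cite[Proposition~2.1]{Rei}. So we may assume
\[
q_1=\sum x_i^2,\qquad q_2=\sum\lambda_ix_i^2
\]
with the $\lambda_i$ pairwise distinct. Then $I_2$ has a basis consisting of $q_1$, $q_2$ and the $x_ix_j$ with $i<j$. In particular $V\cdot I_2=\Sym^3V$, and $\mm^3\subseteq I$ by Nakayama's lemma. Hence $\lin(\gf(I))$ is the stabiliser of $I_2$ in $\mathfrak{gl}(V)$.

For $n=2$ this stabiliser is $\mathfrak{gl}_2$. For $n=3$ the space $\Sym^2V/I_2$ is one-dimensional, and the images of the $x_i^2$ are proportional to $\lambda_2-\lambda_3$, $\lambda_3-\lambda_1$ and $\lambda_1-\lambda_2$. So multiplication is a non-degenerate symmetric form on $V$, and the stabiliser is $\CC\oplus\mathfrak{so}_3$.

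Let $n\geq4$, and suppose that $\delta(x_i)=\sum_jm_{ij}x_j$ stabilises $I_2$. For $i\neq j$, the square terms of $\delta(x_ix_j)$ are $m_{ij}x_j^2+m_{ji}x_i^2$, and this must be a linear combination of $q_1$ and $q_2$. A non-zero such combination involves at least $n-1\geq3$ variables. Thus $m_{ij}=0$, and the stabiliser is abelian.
\end{proof}

\subsection{An action of $\SL_2$}\label{sec:action}

\begin{lem}\label{lem:action}
Assume that $\Der(A)$ is not solvable. Then, in suitable coordinates, $\SL_2$ acts linearly and non-trivially on $\OO$ and preserves $I$. Moreover, $I$ is minimally generated by a submodule $N\subseteq\CC[x_1,\ldots,x_n]$ of dimension at most $\binom n2+2$.
\end{lem}

\begin{proof}
A subalgebra $\mathfrak{sl}_2\subseteq\Der(A)$ integrates to an action of $\SL_2$ on $A$ by automorphisms. By Lemma~\ref{lem:linear} the action on $V$ is non-trivial. Choose a stable complement to $\mm_A^2$ in $\mm_A$, and lift a basis of it to coordinates on $\OO$. The map $\OO\to A$ is then equivariant for the resulting linear action. Since $I$ is $\mm$-primary, $I\cap\CC[x_1,\ldots,x_n]$ maps onto $I/\mm I$. We let $N$ be the image of an equivariant section. The bound holds because $I$ is generated by $f_1$, $f_2$ and $\binom n2$ minors.
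\end{proof}

\subsection{Irreducible actions}\label{sec:irr}

\begin{lem}\label{lem:irr}
In the situation of Lemma~\ref{lem:action}, assume that $n\leq3$ and that $V$ is irreducible. Then $X$ is transversal.
\end{lem}

\begin{proof}
Let $V=L(1)$. The modules $\Sym^aV=L(a)$ are irreducible and pairwise non-isomorphic, so $I=\mm^a$ for some $a\geq2$. Now $a+1=\dim N\leq3$ forces $I=\mm^2$, and $X$ is transversal.

Let $V=L(2)$, and let $Q$ be the invariant quadric. The degree $a$ part of $\Sym(V)/(Q)$ is $L(2a)$. As $I$ is $\mm$-primary and contained in $\mm^2$, the module $N$ maps non-trivially to the degree $a$ part for some $a\geq2$. Since $\dim N\leq5$, we have $a=2$. Hence $I_2$ contains the summand $L(4)$ of $\Sym^2V$. The common zeros of $I_2$ form a closed stable subset of $\PP^2$, which is either empty or contains the conic $Q=0$. But $L(4)$ does not vanish on this conic. So $I_2$ has no common zero.
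\end{proof}

\subsection{Reducible actions}\label{sec:red}

\begin{lem}\label{lem:red}
In the situation of Lemma~\ref{lem:action}, the case $V=L(1)\oplus L(0)$ does not occur.
\end{lem}

\begin{proof}
Let $x,y$ span $L(1)$, let $z$ span $L(0)$, and write $S^j$ for the forms of degree $j$ in $x$ and $y$. The isotypic components of $\CC[x,y,z]$ are the spaces $S^j\otimes\CC[z]$. So $I$ is generated by spaces $z^{b_j}S^j$ with $b_0\geq b_1\geq\cdots$. The module $N$ is the sum of $L(0)$ and of one copy of $L(j)$ for each $j\geq1$ with $b_j<b_{j-1}$.

Put $b=b_0$, and let $a$ be minimal with $b_a=0$. Both numbers are at least $2$, since $I\subseteq\mm^2$. The summands $L(0)$ and $L(a)$ have total dimension $a+2\geq4$, and $\dim N\leq5$. So there is no further summand, and
\[
I=(z^b)+(x,y)^a,\qquad a\in\{2,3\}.
\]
Give $x$ and $y$ weight $b$, and give $z$ weight $a$. Every element of $I$ has weighted order at least $ab$. The quotient $\bar I$ of $I$ by its elements of larger order has dimension $a+2$. It is spanned by the images of $f_1$, $f_2$ and the three minors. The minor for the variables $x,y$ has order at least $2ab-2b$, and the other two have order at least $2ab-a-b$. There are three cases.
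\begin{enumerate}
\item If $a=3$, then all three minors have order larger than $ab$. So $\dim\bar I\leq2$, a contradiction.
\item If $a=2$ and $b\geq3$, then two of the minors have order larger than $ab$. So $\dim\bar I\leq3$, a contradiction.
\item If $a=b=2$, then $I_2$ has the basis $x^2,xy,y^2,z^2$, so $X$ is transversal. But then $\dim I_2=5$ by Proposition~\ref{prop:trans}, a contradiction.\qedhere
\end{enumerate}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:low}}
If $X$ is transversal, apply Proposition~\ref{prop:trans}. Conversely, suppose that $\Der(A)$ is not solvable. By Lemma~\ref{lem:action}, $V$ is a non-trivial $\SL_2$-module of dimension at most three. It is irreducible by Lemma~\ref{lem:red}, so $X$ is transversal by Lemma~\ref{lem:irr}.\qed

\begin{cor}\label{cor:low}
Theorem~\ref{thm:intro2} holds.
\end{cor}

\begin{proof}
For $r=1$, the Lie algebra $\Der(A_0(X))$ is solvable by Yau's theorem \cite{Yau}. For $r\geq3$ we use Corollary~\ref{cor:cases}. If $r=2$, then $n\leq3$ and Theorem~\ref{thm:low} applies.

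It remains to identify the transversal singularities. For $n=3$, transversality means that the two conics meet in four distinct points. For $n=2$, we may assume $q_1=x^2$ and $q_2=y^2$. Then $\mm^3\subseteq\ff$ by Nakayama's lemma, and so $\ff=(x^2,y^2)$.
\end{proof}

\subsection{Assorted examples}
The following examples show the role of the hypotheses.
\begin{enumerate}
\item Let $\ff=(x^2+y^2+z^2,\ x^2+2y^2+3z^2)$, so that $X$ consists of four lines in $\CC^3$. A linear vector field tangent to $X$ preserves each of the four lines, so $\lf(X)$ consists of the scalars. The linear parts of $\Der(A_0(X))$ form the larger algebra $\CC\oplus\mathfrak{so}_3$. Thus Proposition~\ref{prop:compare} fails for $k=0$, $\nu=1$. For every $k\geq1$, the Lie algebra $\Der(A_k(X))$ is solvable.
\item Let $f_1=x^3+y^3$. Then $A_1(X)=\CC[[x,y]]/\mm^3$, on which $\mathfrak{gl}_2$ acts faithfully. So Theorem~\ref{thm:main} also fails for $k=1$, $\nu=0$.
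\item The cone over the rational normal quartic is an isolated singularity of codimension three which is not a complete intersection. The group $\SL_2$ acts on its singular subscheme, and acts non-trivially on the cotangent space. So Theorem~\ref{thm:intro1} does not extend to arbitrary isolated singularities.
\end{enumerate}

\section{On the remaining cases of Question~\ref{q:main}}\label{sec:question}

Read literally, Question~\ref{q:main} has a negative answer, because of the two exceptions in Theorem~\ref{thm:intro2}. Together with Yau's theorem, our results decide the solvability of $\Der(A_k(X))$ except in two situations:
\begin{enumerate}
\item $r=2$, $k=0$ and $\dim X\geq2$, where the quadratic parts are not both zero and $X$ is not transversal;
\item $r=1$ and $k=1$.
\end{enumerate}
In both, the correcting field in the proof of Proposition~\ref{prop:compare} can have a non-zero linear part. In the first, the number of relations also grows too quickly with $n$ for the count in \S\ref{sec:two}. We know of no exception in the first situation, which suggests the following.

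\begin{ques}
Is $\Der(A_0(X))$ solvable for every isolated complete intersection singularity of dimension at least two?
\end{ques}

\end{document}
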